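# A short proof of the ghost effect for the steady Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito, Guo, Marra and Wu proved that the steady hard-sphere Boltzmann equation, in a bounded domain with a small but finite variation of wall temperature, converges to the ghost-effect system. We give a much shorter proof of their full theorem. After one thermal mode is subtracted, the remainder is smaller by a whole power of the Knudsen number, and an ordinary $L^2$–$L^\infty$ argument closes. The proof also gives a better error bound and a larger uniqueness class.

## 1. Introduction

### 1.1 The problem and known results

Let $\Omega\subset\mathbb R^3$ be a bounded $C^3$ domain, not necessarily convex, with outward normal $n$. Put $\gamma=\partial\Omega\times\mathbb R^3$ and $\gamma_\pm=\gamma\cap\{\pm v\cdot n>0\}$. We study

$$v\cdot\nabla F=\varepsilon^{-1}Q(F,F),\qquad F=\mathcal PF\ \text{ on }\gamma_-. \tag{1.1}$$

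Here $\nabla=\nabla_x$, $Q$ is the symmetric bilinear hard-sphere operator, and

$$\mathcal Pf=\frac{e^{-|v|^2/2T_w}}{2\pi T_w^2}\int_{v'\cdot n>0}f(v')\,v'\cdot n\,dv' .$$

The wall temperature $T_w$ does not depend on $\varepsilon$. For a constant $P>0$, the formal limit, due to Kogan, Galkin, Fridlender and Sone [16, 18], is

$$\begin{gathered}\rho T=P,\qquad \operatorname{div}(\rho u)=0,\qquad \operatorname{div}(\kappa\nabla T)=5P\operatorname{div}u,\\ \rho u\cdot\nabla u+\nabla\mathfrak p=\operatorname{div}(\tau^{(1)}-\tau^{(2)}),\\ T=T_w,\quad u=b_0\sqrt{T_w}\,\nabla_{\tan}T_w\quad\text{on }\partial\Omega.\end{gathered}\tag{1.2}$$

The stresses are $\tau^{(1)}=\lambda(\nabla u+\nabla u^t)^\circ$ and $\tau^{(2)}=\varpi_1(\nabla^2T)^\circ+\varpi_2(\nabla T\otimes\nabla T)^\circ$, where $^\circ$ denotes the traceless part. The coefficients are defined in Sections 2 and 3.

Esposito, Guo, Kim and Marra treated fixed $\varepsilon$ [8] and the limit with $T_w-1=O(\varepsilon)$ [9]. Ouyang and Wu [17] obtained further estimates near a global Maxwellian. The limit (1.2) was justified by Esposito, Guo, Marra and Wu [1], using the expansion in [2]. To my knowledge, theirs is the only previous proof.

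### 1.2 Notation and result

Let $\omega=1+|v|$, and define

$$M_T=\frac{P\,e^{-|v|^2/2T}}{(2\pi)^{3/2}T^{5/2}},\qquad L_Tf=-2Q(M_T,f)=\nu_Tf-K_Tf,$$

$$A_T=L_T^{-1}(v\,\partial_TM_T),\qquad B_T=L_T^{-1}\big((v\otimes v)^\circ M_T\big).$$

We write $M=M_1$, and we drop the subscript from $L,\nu,K,A,B$ when $T=T(x)$. The values of $M_T,\partial_TM_T,\partial_T^2M_T$ at $T(x)$ are denoted by $\mu,\mu',\mu''$. Thus $\mu'=\mu\,(|v|^2-5T)/2T^2$. With $j=\rho u$, the first Hilbert term is

$$F_1=(j\cdot v)\mu/P-\nabla T\cdot A .$$

We use the moments

$$m[f]=\int vf\,dv,\quad \Pi[f]=\int v\otimes v\,f\,dv,\quad p[f]=\tfrac13\operatorname{tr}\Pi[f],\quad q[f]=\int v(|v|^2-5T)f\,dv .$$

Put $\langle f,g\rangle=\int fg\,\mu^{-1}dv$. Fix $\beta\in(\frac14,\frac12)$ and let $w=e^{\beta|v|^2}$. The norms are:

- $\|f\|_s=\|\langle f,f\rangle^{1/2}\|_{L^s(\Omega)}$ for $s<\infty$, with $\|f\|=\|f\|_2$ and $\|f\|_\nu=\|\omega^{1/2}f\|$;
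- $\|f\|_\infty=\operatorname{ess\,sup}w|f|$;
- $|f|_\pm^2=\int_{\gamma_\pm}f^2\mu^{-1}|v\cdot n|$ and $|f|_\gamma=|f|_++|f|_-$;
- $N(f)=\varepsilon^{1/2}\|f\|_\infty+\|\omega^{1/2}f\|_3$.

Solutions are taken in the Banach space

$$\mathcal Y=\{f:\|f\|_\infty+\|\omega^{-1}v\cdot\nabla f\|_\infty<\infty\}.$$

Its elements are Lipschitz along almost every characteristic, so they have traces obeying the same weighted bound. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\varepsilon$ and $\delta$.

**Theorem 1.** There are $\delta_0,\varepsilon_0,c_*>0$ with the following property. Let $a\in\mathbb R$, $\|T_w-1\|_{C^3}+|a|\le\delta\le\delta_0$ and $0<\varepsilon\le\varepsilon_0$. Let $(\rho,u,T)$ be the small solution of (1.2), and let $T_1$ and $\Psi$ be the temperature jump and Knudsen layer of Section 3. Then (1.1) has a solution $F\ge0$ such that

$$\iint|v|^2F=3P|\Omega|+\varepsilon^2a, \tag{1.3}$$

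$$F=\mu+\varepsilon(F_1+T_1\mu'+\Psi+R),$$

and, for some $\theta\in H^2(\Omega)$,

$$\|\theta\|_{H^2}+\varepsilon^{-1}\|R-\theta\mu'\|_\nu+\varepsilon^{-1}|R|_\gamma+\varepsilon^{1/2}\|R\|_\infty\lesssim\delta. \tag{1.4}$$

It is the only solution satisfying (1.3) and $N((F-\mu)/\varepsilon)\le c_*$. Moreover,

$$\|F-\mu\|\lesssim\delta\varepsilon,\qquad \|m[F]-\varepsilon\rho u\|_{L^2}\lesssim\delta\varepsilon^{3/2},\qquad \|m[F]-\varepsilon\rho u-\varepsilon m[\Psi]\|_{L^2}\lesssim\delta\varepsilon^2. \tag{1.5}$$

Section 7 deduces the main theorem of [1], with its own expansion, norm and uniqueness class.

### 1.3 What is new

The difficulty is that a mass flux $m$ in the remainder drives a temperature perturbation $\theta$ of size $\delta m/\varepsilon$. In return, $\theta$ drives a flux of size only $\varepsilon\theta$, so this loop has gain $\delta$. We exhibit that gain by subtracting $\theta\mu'$ *together with its first Chapman–Enskog correction*. What is left satisfies the ordinary energy inequality.

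This removes the following parts of [1]:

- the reduced energy estimate with its exact cancellations;
- the separate $L^6$ estimates;
- the coupled dual Stokes–Poisson problem and its auxiliary boundary layer.

Three other parts are replaced by short arguments. A pointwise gradient bound replaces the BV theory of the Milne problem. A homotopy gives linear solvability. Positivity is proved directly, without modifying the equation.

The last bound in (1.5) and the larger uniqueness class are also new.

**Borrowed ideas.** The $L^2$–$L^\infty$ method is Guo's [13], and its use for large velocities comes from [14]. Elliptic test functions come from [8]. The Stokes test function, the use of Hardy's inequality, and the removal of the divergence of the heat flux come from [1]; see also [17]. The use of Galilean invariance in Lemma 3 follows [4, 2]. Grazing singularities like the one in Lemma 2 are studied in [6]. No result of [1, 2] is used in the proof.

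## 2. Standard facts

### Collision operator

The facts in this paragraph are classical [5]; for (2.2) see [12, Lemma 2.3]. Call $f$ *microscopic* if $\int(1,v,|v|^2)f\,dv=0$. Every $Q(f,g)$ is microscopic. The operator $L$ is symmetric for $\langle\cdot,\cdot\rangle$, and $f=f^\parallel+f^\perp$ with $f^\perp$ microscopic and

$$f^\parallel=(p[f]+m[f]\cdot v)\mu/P+c[f]\,\mu'\in\ker L .$$

We have $\nu\simeq\omega$, $|\nabla_v\nu|\lesssim1$ and $\langle Lf,f\rangle\gtrsim\langle\omega f^\perp,f^\perp\rangle$. Also

$$\|\omega^{-1}Q(f,g)\|_\infty\lesssim\|f\|_\infty\|g\|_\infty, \tag{2.1}$$

$$\langle\omega^{-1}Q(f,g),Q(f,g)\rangle\lesssim\langle\omega f,f\rangle\langle\omega g,g\rangle. \tag{2.2}$$

The bound (2.1) holds for the gain and loss parts separately. With $y=|v-v'|$ and $z=(|v|^2-|v'|^2)/y$, the kernel of $K_1$ is $k_+-k_-$, where

$$k_+=Cy^{-1}e^{-(y+z)^2/8},\qquad k_-=C'yM(v).$$

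We need some consequences. For $0<b<\frac12$, the quadratic form $-(y+z)^2/8+byz$ is negative definite. Hence

$$\big(k_\pm+\omega^{-1}y|\nabla_vk_\pm|\big)\,e^{b(|v|^2-|v'|^2)}\lesssim y^{-1}e^{-cy^2}. \tag{2.3}$$

Let $e$ be a unit vector. Integrating first over planes orthogonal to $e$ gives, for $0\le\alpha<1$,

$$\int k_\pm(v,v')\,|v'\cdot e|^{-\alpha}e^{-b|v'|^2}dv'\lesssim e^{-b|v|^2}. \tag{2.4}$$

By scaling, these bounds also hold for $K_T$ when $T$ is near $1$.

Let $\mathcal G=\{f(v):wf\in L^\infty\}$. By (2.3), the map $v\mapsto \nu_1(v)^{-1}w(v)k_\pm(v,\cdot)/w$ is continuous into $L^1$ and vanishes at infinity. So $\nu_1^{-1}K_1$ is compact on $\mathcal G$. By the Fredholm alternative, $L_1$ is an isomorphism between the microscopic subspaces of $\mathcal G$ and $\omega\mathcal G$.

These subspaces do not depend on the Maxwellian. The inverse therefore persists, and varies smoothly, under small changes of the temperature and mean velocity. Thus $A_T,\nabla_vA_T,B_T$ are smooth $\mathcal G$-valued functions of $T$ near $1$. This holds for every $\beta\in(\frac14,\frac12)$.

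The function $A$ is odd in $v$ and $B$ is even. Isotropy defines $\kappa(T),\lambda(T)>0$ by

$$\int|v|^2v\otimes A\,dv=\kappa I,\qquad \int(v\otimes v:H)B\,dv=\lambda T(H+H^t)^\circ\quad\text{for all matrices }H. \tag{2.5}$$

### Milne problem

We use the $L^2$ theorem of Bardos, Caflisch and Nicolaenko [3]; see also [7]. Let $e$ be a unit vector and let $\int_{v\cdot e>0}\omega g^2/M<\infty$. There is a unique pair $(\Phi,\Phi_\infty)$, with $\Phi_\infty\in\ker L_1$ and both functions of zero mass flux in the direction $e$, such that

$$(v\cdot e)\partial_\eta\Phi+L_1\Phi=0\quad(\eta>0),\qquad \Phi(0,v)=g-\Phi_\infty\quad(v\cdot e>0), \tag{2.6}$$

and $\iint e^{2\sigma\eta}\Phi^2/M\,dv\,d\eta<\infty$ for some $\sigma>0$.

### Elliptic facts

We use the following standard results [10, 11]:

- the Dirichlet problems for the Laplace and Stokes equations are well posed in $W^{2,s}$, $1<s<\infty$, and the former also in $W^{3,s}$;
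- Nečas' inequality $\|p-\bar p\|_{L^2}\lesssim\|\nabla p\|_{H^{-1}}$, where $\bar p$ is the mean of $p$.

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Extend $n$ to a $C^2$ field equal to $-\nabla d$ in a collar of $\partial\Omega$. Put

$$E=e^{-\sigma d/\varepsilon},$$

where $\sigma>0$ is a small constant fixed in Section 3. Then

$$\|Ef\|_{L^2}\lesssim\begin{cases}\varepsilon^{1/2}\|f\|_{H^1},&f\in H^1,\\ \varepsilon\|f\|_{H^1},&f\in H^1_0,\\ \varepsilon^{3/2}\|f\|_{H^2},&f\in H^2\cap H_0^1.\end{cases}\tag{2.7}$$

Indeed, in the collar the $L^2$ norm of $f$ on $\{d=t\}$ is at most $C$, $Ct^{1/2}$ or $Ct$ times the respective norm. Outside the collar, $E$ is exponentially small.

## 3. The approximate solution

### 3.1 The half-space solution

Let $\Phi(\eta,v;e)\in\mathbb R^3$ solve (2.6) with $g=A_1$, and put $s=v\cdot e$. By uniqueness, $\Phi(\eta,Ov;Oe)=O\Phi(\eta,v;e)$ for orthogonal $O$. For the same reason there are constants $a_0,b_0,c_0$ with

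$$\Phi_\infty=b_0(v-se)M+e\,\big(a_0M+c_0\,\partial_TM_T|_{T=1}\big).$$

Write $f\prec g$ if $|f|\le C_b\,g\,e^{-\sigma\eta-b|v|^2}$ for some $\sigma>0$ and every $b<\frac12$. This notation absorbs polynomial factors in $\eta$ and $v$.

**Lemma 2.** We have $\Phi\prec1$ and $|\partial_\eta\Phi|+|\nabla_v\Phi|\prec(\eta+|s|)^{-1}$.

*Proof.* Here $\nu=\nu_1$. Put $H=K_1\Phi$ and $\varphi=A_1-\Phi_\infty$. Let $t_0=\eta/s$ if $s>0$, and $t_0=\infty$ if $s<0$. Then

$$\Phi(\eta,v)=e^{-\nu t_0}\varphi(v)+\int_0^{t_0}e^{-\nu t}H(\eta-ts,v)\,dt. \tag{3.1}$$

Take $\sigma$ with $\sigma|v|\le\nu/2$, so that (3.1) preserves the decay $e^{-\sigma\eta}$.

*Step 1: boundedness.* By (2.3) with $b=\frac14$ and Cauchy–Schwarz, $e^{\sigma\eta}M^{-1/2}H\in L^2_\eta L^\infty_v$. Cauchy–Schwarz in (3.1) gives

$$e^{\sigma\eta}M^{-1/2}|\Phi|\lesssim1+|s|^{-1/2}.$$

Now (2.4) and (3.1) show that $e^{\sigma\eta}M^{-1/2}\Phi$ is bounded.

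For $b\in(\frac14,\frac12)$ and $\ell\ge1$, put $w_\ell=\min(e^{b|v|^2},\ell e^{|v|^2/4})$ and $J_\ell=\sup e^{\sigma\eta}w_\ell|\Phi|<\infty$. By (2.4) and (3.1), $e^{\sigma\eta}w_\ell|\Phi|\le C+CJ_\ell/\omega$, uniformly in $\ell$. Use this for large $v$, and the previous bound for bounded $v$. We get $J_\ell\le C$, so $\Phi\prec1$. By (2.3), also $H\prec1$ and $\nabla_vH\prec1$.

*Step 2: the derivative of $H$.* The equation gives $\partial_\eta\Phi\prec|s|^{-1}$. Hence, for $\eta'>\eta$,

$$\Phi(\eta')-\Phi(\eta)\prec(\eta'-\eta)^{1/2}|s|^{-1/2}.$$

By (2.4), $H(\eta')-H(\eta)\prec(\eta'-\eta)^{1/2}$. Therefore

$$s\,\partial_\eta\Phi=H-\nu\Phi=e^{-\nu t_0}(H-\nu\varphi)+\int_0^{t_0}\nu e^{-\nu t}\big(H(\eta)-H(\eta-ts)\big)dt\prec(|s|/\eta)^{1/2}.$$

Dividing by $s$ and using (2.4) again gives $\partial_\eta H\prec\eta^{-1/2}$.

*Step 3: the gradient.* Differentiate (3.1) in $(\eta,v)$. For $s>0$ we have $|\nabla_{\eta,v}t_0|\le(1+t_0)^2/(\eta+s)$, and this factor is multiplied by $e^{-\nu t_0}$. The terms containing $\partial_\eta H$ are controlled by

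$$\int_0^{t_0}(1+t)e^{-\nu t/2}(\eta-ts)^{-1/2}dt\lesssim(\eta+|s|)^{-1/2}.$$

All other terms are $\prec1$. There is no jump across $s=0$ when $\eta>0$, because both one-sided limits equal $H/\nu$. ∎

By hard-sphere scaling, $\Phi_T=T^{-5/2}\Phi(\eta/T,v/\sqrt T;e)$ solves (2.6) for $L_T$ and $A_T$. Its derivatives in $T$ and $e$ are given by dilations and rotations. Fix $\beta'\in(\beta,\frac12)$. For $\sigma$ small and $T$ near $1$, Lemma 2 gives

$$|\Phi_T|+(\eta+|s|)\,|\partial_{\eta,T,e}\Phi_T|\lesssim e^{-3\sigma\eta-\beta'|v|^2}. \tag{3.2}$$

### 3.2 The interior terms

**Lemma 3.** System (1.2) has a unique small solution with $\int\mathfrak p=0$, and

$$\|T-1\|_{W^{3,6}}+\|j\|_{W^{2,6}}+\|\mathfrak p\|_{W^{1,6}}\lesssim\delta.$$

There is $F_2$ with $\|F_2\|_{W^{1,6}(\Omega;\mathcal G)}\lesssim\delta$ such that

$$v\cdot\nabla F_1-Q(F_1,F_1)=-LF_2,\qquad\operatorname{div}\Pi[F_2]=0. \tag{3.3}$$

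*Proof.* Put $f=-\nabla T\cdot A$. The thermal stress is, by definition,

$$\tau^{(2)}=\langle B,\,Q(f,f)-v\cdot\nabla f\rangle.$$

By isotropy it has the form stated after (1.2), with coefficients smooth in $T$.

Consider $(T,j,\mathfrak p)$ in the stated spaces, with $\operatorname{div}j=0$, $j\cdot n|_{\partial\Omega}=0$ and $\int\mathfrak p=0$. Map this triple to the residual of the heat equation in $W^{1,6}$, the residual of the momentum equation in $L^6$, and the traces of $T$ and $j$. The map is $C^1$. Its derivative at $(1,0,0)$ is triangular: a Dirichlet problem for $T$, followed by a Stokes problem for $(j,\mathfrak p)$. The inverse function theorem proves the first claim.

The function $F_1$ is odd in $v$, with $m[F_1]=j$ and $q[F_1]=-\kappa\nabla T$. So (1.2) makes $v\cdot\nabla F_1$ microscopic, and the first equation of (3.3) is solvable.

Let $D=u\cdot\nabla_v$, so that $F_1=f-D\mu$. By Galilean invariance, $D$ obeys the Leibniz rule on $Q$. Write $F_2=\frac12D^2\mu-Df+G$. Apply $D^2$ to $Q(\mu,\mu)=0$, and $D$ to $2Q(\mu,f)=v\cdot\nabla\mu$. The first equation of (3.3) then becomes

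$$LG=Q(f,f)-v\cdot\nabla f-(v\otimes v:\nabla u)\mu/T-(u\cdot\nabla T)\mu'.$$

Choose $G^\parallel=\mathfrak p\mu/P$. Then $\Pi[G]=\mathfrak pI+\langle B,LG\rangle$, so

$$\Pi[F_2]=\rho u\otimes u+\mathfrak pI+\tau^{(2)}-\tau^{(1)}.$$

This is divergence free by (1.2). The bound on $F_2$ follows from the smooth dependence of $L_T^{-1}$ on $T$. ∎

In particular $\|T-1\|_{C^2}+\|j\|_{C^1}\lesssim\delta$. Let $T_1$ be any function with

$$T_1=-c_0T\,n\cdot\nabla T\ \text{ on }\partial\Omega,\qquad\|T_1\|_{W^{2,6}}\lesssim\delta .$$

The same formula, read in $\Omega$, is one choice.

### 3.3 The Knudsen layer

From now on $\eta=d/\varepsilon+\varepsilon$ and $\Gamma=\eta+|v\cdot n|$. Let $\zeta(x)$ be a cutoff supported in the collar and equal to $1$ near $\partial\Omega$. Put

$$\Psi^0=\zeta\,\nabla T\cdot\Phi_T(\eta,v;-n)\ \text{ in }\Omega,\qquad\Psi^b=\nabla T\cdot\Phi_T(0,v;-n)\ \text{ on }\gamma.$$

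Define $\Psi$ by one integration along the true characteristics:

$$\varepsilon v\cdot\nabla\Psi+\nu\Psi=K\Psi^0,\qquad\Psi=\Psi^b\ \text{ on }\gamma_-.$$

**Lemma 4.** We have

$$w|\Psi-\Psi^0|\lesssim\frac{\varepsilon\delta E^2}{\Gamma},\qquad w|\Psi|\lesssim\delta E^2,\qquad w\,|v\cdot\nabla\Psi+\varepsilon^{-1}L\Psi|\lesssim\delta\eta^{-1/4}E^2. \tag{3.4}$$

The boundary error $h_0=-(1-\mathcal P)(F_1+T_1\mu'+\Psi)|_{\gamma_-}$ satisfies $\|h_0\|_\infty\lesssim\varepsilon\delta$.

*Proof.* In $\varepsilon v\cdot\nabla\Psi^0+L\Psi^0$, the $\eta$-derivative cancels $L\Psi^0$. The other derivatives are bounded by (3.2). So $G=\Psi-\Psi^0$ satisfies

$$|(\varepsilon v\cdot\nabla+\nu)G|\lesssim\frac{\varepsilon\delta E^2}{\omega w\Gamma}.$$

By (3.2), a shift of $\eta$ by $\varepsilon$ costs a factor $\min(1,\varepsilon/|s|)$. Hence $\Psi^b-\Psi^0$ obeys the same bound on all of $\gamma$.

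Put $\tilde\Gamma=|v\cdot n|+\eta/\ell+\ell\varepsilon\omega$, with $\ell$ a large constant. Then $\Gamma\lesssim\tilde\Gamma\lesssim\omega\Gamma$, and

$$|\varepsilon v\cdot\nabla\tilde\Gamma|\le C\varepsilon\omega^2+|v\cdot\nabla d|/\ell\le C\omega\tilde\Gamma/\ell .$$

Here we used $|v\cdot\nabla d|=|v\cdot n|$ in the collar, and $\tilde\Gamma\ge1$ outside it. For $\ell$ large and $\sigma$ small it follows that

$$(\varepsilon v\cdot\nabla+\nu)(E^2/\tilde\Gamma)\ge\tfrac12\nu E^2/\tilde\Gamma.$$

Comparison along each characteristic gives the first bound in (3.4). The second follows because $\Gamma\ge\varepsilon$.

Next, $v\cdot\nabla\Psi+\varepsilon^{-1}L\Psi=-\varepsilon^{-1}KG$. In the collar, $\Gamma^{-1}\le\eta^{-1/4}|v\cdot n|^{-3/4}$. Outside it, $\Gamma^{-1}\le\eta^{-1/4}$. Thus (2.4) gives the third bound.

The boundary values of $u$ and $T_1$ were chosen so that

$$F_1+T_1\mu'+\Psi^b=a_0(n\cdot\nabla T)\mu\quad\text{on }\gamma_-.$$

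This sum also has zero normal mass flux, so it satisfies diffuse reflection exactly. Finally, $\Psi-\Psi^b$ vanishes on $\gamma_-$ and is $O(\varepsilon\delta/(w\Gamma))$ on $\gamma_+$. Its outgoing flux is therefore $O(\varepsilon\delta)$. ∎

## 4. The main linear estimate

Consider the problem

$$\mathcal LR:=v\cdot\nabla R+\varepsilon^{-1}LR-2Q(F_1,R)=S,\qquad(1-\mathcal P)R=h\ \text{ on }\gamma_-. \tag{4.1}$$

In Sections 4 and 5 we use only that $\|T-1\|_{C^2}+\|j\|_{C^1}\lesssim\delta$ and $T|_{\partial\Omega}=T_w$.

### The thermal mode

The identity $v\cdot\nabla\mu=2Q(\mu,F_1)$ holds for every temperature field. Differentiate it with respect to that field in the direction $\theta(x)$, keeping $j$ fixed. This gives

$$\mathcal L(\theta\mu')=-LY_\theta,\qquad Y_\theta=\theta\big((j\cdot v)\mu'/P-\nabla T\cdot\partial_TA\big)-\nabla\theta\cdot A. \tag{4.2}$$

Differentiating $m[F_1]=j$, $\Pi[F_1]=0$ and $\int v|v|^2F_1\,dv=5Tj-\kappa\nabla T$ in the same way gives

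$$m[Y_\theta]=0,\qquad\Pi[Y_\theta]=0,\qquad q[Y_\theta]=5\theta j-\nabla(\kappa\theta). \tag{4.3}$$

Put $\|Z\|_{\mathcal Z}=\|\omega^2Z\|+\|\omega^2\nabla Z\|$. Then $\|Y_\theta\|_{\mathcal Z}\lesssim\|\theta\|_{H^2}$, and $|Z|_\gamma\lesssim\|Z\|_{\mathcal Z}$ by the trace theorem.

### Norms

We measure solutions by

$$[R]=\inf_{\theta\in H^2}\big(\|\theta\|_{H^2}+\varepsilon^{-1}\|R-\theta\mu'\|_\nu\big).$$

We measure sources by

$$\|S\|_\dagger=\inf\Big(\|Z\|_{\mathcal Z}+\varepsilon^{-1/2}\|\omega^{-1/2}S_2\|+\varepsilon^{-1}\|\omega^{-1/2}S_2\|_{6/5}+\varepsilon^{-1/2}\|S_3/E\|\Big).$$

This infimum runs over all decompositions

$$S=LZ+S_2+S_3,\qquad\operatorname{div}\Pi[Z]=0,\qquad S_2\text{ microscopic}. \tag{4.4}$$

The three parts will hold the Hilbert corrections, the small nonlinear terms and the layer errors, respectively.

**Proposition 5.** For small $\delta$ and $\varepsilon$, every solution $R\in\mathcal Y$ of (4.1) satisfies

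$$[R]+\varepsilon^{-1}|R|_\gamma\lesssim D_0:=\|S\|_\dagger+\varepsilon^{-1}|h|_-+\varepsilon^{-1}\Big|\int_\Omega p[R]\Big|+\varepsilon\|R\|_\infty .$$

*Proof.* Fix a decomposition (4.4) that attains the infimum within a factor $2$.

**Step 1: subtract the thermal mode.** Let $\theta\in H^2\cap H^1_0$ solve

$$\Delta(\kappa\theta)-5\operatorname{div}(\theta j)=\operatorname{div}q[Z]+5\varepsilon^{-1}\nabla T\cdot m[R]. \tag{4.5}$$

In the unknown $\kappa\theta$, this is a small perturbation of the Poisson equation. Put $Y=Z+Y_\theta$, and define $r$ by

$$R=\theta\mu'+\varepsilon(Y+r).$$

Since $m[R]/\varepsilon=m[Z]+m[r]$, elliptic regularity gives

$$\|\theta\|_{H^2}+\|Y\|_{\mathcal Z}\lesssim\|Z\|_{\mathcal Z}+\delta\|r\|. \tag{4.6}$$

By (4.2),

$$v\cdot\nabla r+\varepsilon^{-1}Lr=s_1+s_2+s_3, \tag{4.7}$$

where $s_1=-v\cdot\nabla Y+2Q(F_1,Y+r)$, $s_2=S_2/\varepsilon$ and $s_3=S_3/\varepsilon$.

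Write $p,m,c,q$ for the quantities associated with $r$. Integrate (4.7) against $1$, $v$ and $|v|^2-5T$. By (4.3)–(4.5),

$$\begin{gathered}\operatorname{div}m=\int(s_1+s_3)\,dv,\qquad\nabla p+\operatorname{div}\Pi[r^\perp]=\int vs_3\,dv,\\ \operatorname{div}q=\int(|v|^2-5T)s_3\,dv.\end{gathered}\tag{4.8}$$

Define the finite quantities

$$\mathcal D=\varepsilon^{-1/2}\|r^\perp\|_\nu+|(1-\mathcal P)r|_+,\qquad\mathcal N=\mathcal D+\|r\|+\varepsilon^{-1/2}\|Er\|+|r|_\gamma,$$

$$D_1=D_0+\delta\mathcal N,\qquad\mathcal M=\mathcal D+D_1 .$$

On $\gamma_-$ we have $(1-\mathcal P)r=h/\varepsilon-(1-\mathcal P)Y$. Together with (4.6), this yields

$$\begin{aligned}&\|\theta\|_{H^2}+\|Y\|_{\mathcal Z}+|(1-\mathcal P)r|_-+|\bar p|+\|\omega^{-1/2}s_1\|\\&\qquad+\varepsilon^{1/2}\|\omega^{-1/2}s_2\|+\|\omega^{-1/2}s_2\|_{6/5}+\varepsilon^{1/2}\|s_3/E\|\lesssim D_1.\end{aligned}\tag{4.9}$$

We will prove

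$$\mathcal D^2\lesssim D_1(\mathcal N+D_1)\qquad\text{and}\qquad\mathcal N\lesssim\mathcal M. \tag{4.10}$$

These imply $\mathcal N\lesssim D_0+\delta\mathcal N$, hence $\mathcal N\lesssim D_0$. The proposition then follows from (4.9), since $\theta=0$ on $\partial\Omega$.

**Step 2: energy.** Multiply (4.7) by $r/\mu$ and integrate. On $\gamma_+$, the operator $\mathcal P$ is the orthogonal projection onto multiples of $\mu$. Therefore

$$\mathcal D^2\lesssim|(1-\mathcal P)r|_-\,|r|_\gamma+\delta\|\omega^{3/2}r\|^2+\Big|\int_\Omega\big(\langle s_1+s_3,r\rangle+\langle s_2,r^\perp\rangle\big)\Big|.$$

By (4.9), the first and last terms are $O(D_1\mathcal N)$.

The part of $\|\omega^{3/2}r\|$ with $\omega\le\varepsilon^{-1/2}$ is at most $C\|r\|+\varepsilon^{-1/2}\|r^\perp\|_\nu$. For $\omega>\varepsilon^{-1/2}$, use $r=\varepsilon^{-1}(R-\theta\mu')-Y$ and Gaussian decay. Since $\beta>\frac14$, that part is

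$$\lesssim\varepsilon\|R\|_\infty+\|\theta\|_{L^2}+\|Y\|_{\mathcal Z}\lesssim D_1.$$

So $\delta\|\omega^{3/2}r\|^2\lesssim\delta(\mathcal N+D_1)^2$. This proves the first half of (4.10).

**Step 3: pressure.** By (4.8) and the second line of (2.7), $\|\nabla p\|_{H^{-1}}\lesssim\varepsilon^{1/2}\mathcal M$. Nečas' inequality and $|\bar p|\lesssim D_1$ give

$$\|p\|_{L^2}+\varepsilon^{-1/2}\|Ep\|_{L^2}\lesssim\mathcal M.$$

**Step 4: temperature and velocity.** Let $H$ be a component of $A$ or $B$, and let $f\in H^1(\Omega)$. Test (4.7) with $fH/\mu$. Then

$$\varepsilon^{-1}\int f\langle H,Lr\rangle-\int\nabla f\cdot\langle vH,r^\parallel\rangle=O(\mathcal M\|f\|_{H^1}).$$

The error terms are bounded as follows.

- On the boundary, $\mathcal Pr$ contributes nothing because $\int vH\,dv=0$. The rest is bounded by $|(1-\mathcal P)r|_\gamma\|f\|_{H^1}$.
- The term with $r^\perp$ is bounded by $\|r^\perp\|\|f\|_{H^1}$.
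- The term with $\nabla(H/\mu)$ is bounded by $\delta\|r\|\|f\|_{L^2}$.
- For the sources, use (4.9), the embedding $H^1\subset L^6$, and the first line of (2.7).

We have $q=2T^2\langle A,Lr\rangle$ and $\Pi[r^\perp]=\langle B,Lr\rangle$. Evaluate $\langle vH,r^\parallel\rangle$ by (2.5) and parity. Freezing the coefficients at $T=1$ costs $O(\delta\|r\|\|f\|_{H^1})$. For vector-valued and matrix-valued $f$, respectively, we obtain

$$\varepsilon^{-1}\int f\cdot q-\kappa(1)\int c\operatorname{div}f=O(\mathcal M\|f\|_{H^1}), \tag{4.11}$$

$$\varepsilon^{-1}\int f:\Pi[r^\perp]-\frac{\lambda(1)}P\int m\cdot\operatorname{div}(f+f^t)^\circ=O(\mathcal M\|f\|_{H^1}). \tag{4.12}$$

Solve the two Dirichlet problems

$$-\Delta\phi=c,\qquad\qquad-\Delta\psi+\nabla\pi=m,\quad\operatorname{div}\psi=0,$$

with $\phi,\psi\in H^2\cap H^1_0$ and $\int\pi=0$. Take $f=\nabla\phi$ in (4.11) and $f=\nabla\psi$ in (4.12).

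Integrate the terms with $\varepsilon^{-1}$ by parts and use (4.8). The pressure drops out, and only $s_3$ remains. By the third line of (2.7),

$$\varepsilon^{-1}\Big|\int\nabla\phi\cdot q\Big|\lesssim\varepsilon^{-1}\|E\phi\|_{L^2}\|s_3/E\|\lesssim D_1\|\phi\|_{H^2},$$

and likewise for $\psi$. Hence $\|c\|_{L^2}\lesssim\mathcal M$ and $|\int m\cdot\Delta\psi|\lesssim\mathcal M\|m\|_{L^2}$.

On $\partial\Omega$ we have $m\cdot n=\int_{v\cdot n<0}(1-\mathcal P)r\;v\cdot n\,dv$. By (4.8), (4.9) and (2.7),

$$\int m\cdot\nabla\pi=\int_{\partial\Omega}\pi\,m\cdot n-\int\pi\operatorname{div}m=O(D_1\|\pi\|_{H^1}).$$

Thus $\|m\|_{L^2}\lesssim\mathcal M$, and so $\|r\|\lesssim\mathcal M$.

**Step 5: near the wall.** Let $g$ be a function on $\Omega\times\{|v|\le1\}$, and put

$$I(g)=\varepsilon^{-1}\iint(v\cdot n)^2g^2E^2,\qquad J(g)=\int_{\partial\Omega}\int_{|v|\le1}(v\cdot n)^2g^2.$$

Integrating $v\cdot\nabla\big((v\cdot n)g^2E^2\big)$ gives

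$$J(g)=2\sigma I(g)+2\iint(v\cdot n)\,g\,(v\cdot\nabla g)E^2+O(\|g\|_{L^2}^2).$$

By Young's inequality, $I(g)$ and $J(g)$ bound each other up to $O(\|g\|_{L^2}^2+\varepsilon\|v\cdot\nabla g\|_{L^2}^2)$. By (4.7), (4.9) and Step 4, this error is $O(\mathcal M^2)$ for both choices of $g$ below.

First take

$$g(x,v)=(r/\mu)(x,2v)-(r/\mu)(x,v).$$

The function $\mathcal Pr/\mu$ does not depend on $v$, so it cancels on the boundary. Thus $J(g)\lesssim\mathcal M^2$, and hence $I(g)\lesssim\mathcal M^2$. The part of $g$ coming from $r^\perp$ has $I\lesssim\mathcal D^2$. The remaining part is

$$m\cdot v/P+3c|v|^2/2T^2.$$

The functions $v_1,v_2,v_3,|v|^2$ are linearly independent, so $\varepsilon^{-1/2}\|E(m,c)\|_{L^2}\lesssim\mathcal M$. With Step 3, this gives $\varepsilon^{-1/2}\|Er\|\lesssim\mathcal M$.

Now take $g=r/\mu$. We have just shown that $I(g)\lesssim\mathcal M^2$, so $J(g)\lesssim\mathcal M^2$. Since $|(1-\mathcal P)r|_\gamma\lesssim\mathcal M$, this bounds $\mathcal Pr/\mu$ in $L^2(\partial\Omega)$. Hence $|r|_\gamma\lesssim\mathcal M$, which completes (4.10). ∎

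## 5. Pointwise bounds and linear solvability

Let $\bar f(x)=\int|f|\,dv$, extended by zero outside $\Omega$. Put

$$\Lambda(f)=\sup_y\varepsilon^{-3}\int_{|x-y|<\varepsilon}\bar f\,dx.$$

**Lemma 6.** Let $0\le t\le1$, and let $f\in\mathcal Y$ satisfy

$$\varepsilon v\cdot\nabla f+\nu_1f-tK_1f=g,\qquad f-t\mathcal Pf=h\ \text{ on }\gamma_-.$$

For small $\varepsilon$, we have $\|f\|_\infty\lesssim\|g/\omega\|_\infty+\|h\|_\infty+\Lambda(f)$.

*Proof.* In (2.3), separate the regions where $v$ is large, $v'$ is large, or $|v-v'|$ is small. For every $\alpha>0$ this gives

$$w|K_1f|\le\alpha\nu_1\|f\|_\infty+C_\alpha\bar f.$$

Let $x_b=x-\varepsilon t_bv$ be the backward exit point, and let $\nu_*=\min\nu_1$. Duhamel's formula gives

$$w|f|(x,v)\le e^{-\nu_*t_b}w|f|(x_b,v)+\alpha\|f\|_\infty+C\|g/\omega\|_\infty+C_\alpha\int_0^\infty e^{-\nu_*s}\bar f(x-\varepsilon sv)\,ds. \tag{5.1}$$

Summing over unit cubes in $v$, and changing variables, we find

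$$\int\bar f(x-\varepsilon sv)\,\frac{\omega\,dv}w\lesssim\min\big(\|f\|_\infty,(1+s^{-3})\Lambda(f)\big).$$

Fix $\alpha'>0$. Choose $\alpha$ small, and then split the $s$-integral at a small time. The integral of the last three terms of (5.1) against $\omega\,dv/w$ is then at most

$$\Xi=\alpha'\|f\|_\infty+C_{\alpha'}\big(\|g/\omega\|_\infty+\|h\|_\infty+\Lambda(f)\big).$$

On $\gamma_+$, the interior ball condition gives $t_b\gtrsim v\cdot n/(\varepsilon|v|^2)$. So the first term of (5.1) contributes $o(1)\|f\|_\infty$ to the outgoing flux as $\varepsilon\to0$. The boundary condition now yields $w|f|\le C\Xi$ on $\gamma_-$.

Integrating (5.1) in $v$ then gives $\bar f\le C\Xi$. Finally, (5.1) with $\alpha=\frac12$ gives $\|f\|_\infty\le C\Xi$. Here $C$ is independent of $\alpha'$, so we may take $\alpha'=1/(2C)$. ∎

Define

$$|||R|||=[R]+\varepsilon^{1/2}\|R\|_\infty,\qquad\|S\|_*=\|S\|_\dagger+\varepsilon^{3/2}\|S/\omega\|_\infty.$$

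For fixed $\varepsilon$, these norms are equivalent to $\|R\|_\infty$ and $\|S/\omega\|_\infty$.

**Proposition 7.** Every solution $R\in\mathcal Y$ of (4.1) satisfies

$$|||R|||+\varepsilon^{-1}|R|_\gamma\lesssim\|S\|_*+\varepsilon^{-1}\|h\|_\infty+\varepsilon^{-1}\Big|\int_\Omega p[R]\Big|. \tag{5.2}$$

Suppose that $\|S/\omega\|_\infty+\|h\|_\infty<\infty$ and

$$\iint S+\int_{\gamma_-}h\,|v\cdot n|=0. \tag{5.3}$$

Then (4.1) has exactly one solution in $\mathcal Y$ for each prescribed value of $\int p[R]$.

*Proof.* Apply Lemma 6 with $t=1$ and $g=\varepsilon S+2Q(\mu-M+\varepsilon F_1,R)$. By (2.1), the second part of $g$ contributes $O(\delta\|R\|_\infty)$, which is absorbed. For every $\theta\in H^2\subset L^\infty$,

$$\Lambda(R)\lesssim\|\theta\|_{L^\infty}+\varepsilon^{-3/2}\|R-\theta\mu'\|.$$

Hence $\varepsilon^{1/2}\Lambda(R)\lesssim[R]$. Combine this with Proposition 5 and absorb $\varepsilon\|R\|_\infty$. This proves (5.2).

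For solvability, fix $\varepsilon$. View the problem as a bounded operator from $\mathcal Y$ to the space of pairs $(S,h)$, with norm $\|S/\omega\|_\infty+\|h\|_\infty$. We join it to an invertible operator by a norm-continuous path in two stages.

1. Replace $(T,j)$ by $(1+s(T-1),sj)$, and change $T_w$ accordingly, as $s$ goes from $1$ to $0$. By (5.2), each operator has closed range and a kernel of dimension at most one.
2. At $s=0$, replace $(K_1,\mathcal P)$ by $(tK_1,t\mathcal P)$, as $t$ goes from $1$ to $0$. For $t<1$, the operator $\nu_1-tK_1=(1-t)\nu_1+tL_1$ is coercive, and $|t\mathcal Pf+h|_-^2\le t|f|_+^2+|h|_-^2/(1-t)$. The energy identity therefore bounds $\|f\|$ by the data. Lemma 6 then shows that the operator is injective with closed range.

At $t=0$ the operator is invertible, by integration along characteristics. The index is constant along a continuous path of semi-Fredholm operators [15, Theorem IV.5.17]. So (4.1) has index zero.

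By Green's formula, its range lies in the hyperplane (5.3). Its kernel has dimension at most one. The range therefore equals that hyperplane, and the kernel is a line. By (5.2), $\int p[\cdot]$ does not vanish on that line. ∎

## 6. Proof of Theorem 1

**Lemma 8.** We have $N(U)\lesssim|||U|||$, and

$$\|Q(U,V)\|_*\lesssim N(U)\,|||V|||+N(V)\,|||U|||,\qquad\|Q(\Psi,V)\|_*\lesssim\delta\,|||V|||.$$

*Proof.* Extend $c[U]$ to $\mathbb R^3$ by Stein's operator, which is bounded on every $L^s$ and on $H^2$ [19, Chapter VI]. Convolve the extension with an even mollifier of width $\sqrt\varepsilon$, and call the result $\theta_U$. For any $\theta\in H^2$,

$$\|\theta_U\|_{H^2}+\varepsilon^{-1}\|\theta_U-\theta\|_{L^2}\lesssim\|\theta\|_{H^2}+\varepsilon^{-1}\|c[U]-\theta\|_{L^2}.$$

Also $c[U]-\theta=c[U-\theta\mu']$. So $U=\theta_U\mu'+\hat U$, with

$$\|\theta_U\|_{H^2}+\varepsilon^{-1}\|\hat U\|_\nu\lesssim[U],\qquad N(\theta_U\mu')+N(\hat U)\lesssim N(U).$$

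The first claim follows from

$$\|\omega^{1/2}\hat U\|_3\lesssim\|\hat U\|_\nu^{2/3}\|\hat U\|_\infty^{1/3}\lesssim\varepsilon^{1/2}|||U|||.$$

For any $W$, treat $Q(W,\hat V)$ as a source of type $S_2$. By (2.2) and Hölder's inequality,

$$\|Q(W,\hat V)\|_\dagger\lesssim\big(\varepsilon^{-1/2}\|W\|_\infty+\varepsilon^{-1}\|\omega^{1/2}W\|_3\big)\|\hat V\|_\nu\lesssim N(W)[V]. \tag{6.1}$$

This handles all of $Q(U,V)$ except $\theta_U\theta_VQ(\mu',\mu')$.

Differentiate $Q(M_T,M_T)=0$ and $\Pi[M_T]=PI$ twice in $T$. The remaining term equals $LZ$, with $Z=\frac12\theta_U\theta_V\mu''$ and $\Pi[Z]=0$. Moreover,

$$\|Z\|_{\mathcal Z}\lesssim\|\theta_U\theta_V\|_{H^1}\lesssim\|\theta_U\|_{L^3}\|\theta_V\|_{H^2}+\|\theta_V\|_{L^3}\|\theta_U\|_{H^2}.$$

For $Q(\Psi,\hat V)$, use (6.1) and $N(\Psi)\lesssim\delta$. Treat $Q(\Psi,\theta_V\mu')$ as a source of type $S_3$. By (3.4), it costs $O(\delta\|\theta_V\|_{L^\infty})$. The pointwise parts of the norms $\|\cdot\|_*$ follow from (2.1). ∎

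### Existence

Put $U=T_1\mu'+R$. By (3.3) and (4.2), the function $F=\mu+\varepsilon(F_1+\Psi+U)$ solves (1.1) and (1.3) exactly when

$$\begin{gathered}\mathcal LR=S_0+2Q(\Psi,U)+Q(U,U),\\(1-\mathcal P)R=h_0\ \text{ on }\gamma_-,\qquad3\int p[R]=\varepsilon a-\iint|v|^2\Psi,\end{gathered}\tag{6.2}$$

where

$$S_0=L(F_2+Y_{T_1})+\big(Q(\Psi,\Psi)-\mathcal L\Psi\big).$$

The first part of $S_0$ is of type $LZ$, by (3.3) and (4.3). By (3.4), the second is $O(\delta\eta^{-1/4}E^{3/2}\omega/w)$, and we treat it as $S_3$. Hence $\|S_0\|_*\lesssim\delta$. The other two data in (6.2) are $O(\varepsilon\delta)$.

Condition (5.3) holds for every $U$. Indeed, up to a microscopic source, the pair $(S,h_0)$ is the image of $-(F_1+T_1\mu'+\Psi)$ under $(\mathcal L,1-\mathcal P)$.

Insert a given $R$ on the right of (6.2) and solve by Proposition 7. By Lemma 8, the solution $R^+$ satisfies

$$|||R^+|||+\varepsilon^{-1}|R^+|_\gamma\lesssim\delta+(\delta+|||R|||)^2.$$

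For a suitable $C_1$ and small $\delta$, this map preserves the ball $|||R|||\le C_1\delta$. Its Lipschitz constant there is $O(\delta)$. The fixed point satisfies (1.4).

The bounds (1.5) follow from $m[F_1]=\rho u$, $m[\mu']=0$ and $\|\Psi\|\lesssim\delta\varepsilon^{1/2}$. Also $N((F-\mu)/\varepsilon)\lesssim\delta$.

### Uniqueness

Let $\tilde F$ be another solution in the stated class, and put $V=(\tilde F-F)/\varepsilon$. Then $N(V)\lesssim c_*+\delta$, and

$$\mathcal LV=2Q(\Psi+U,V)+Q(V,V),\qquad(1-\mathcal P)V|_{\gamma_-}=0,\qquad\int p[V]=0.$$

By (5.2) and Lemma 8, $|||V|||\lesssim(c_*+\delta)|||V|||$. So $V=0$ when $c_*$ and $\delta_0$ are small.

### Positivity

We have $\|F-M\|_\infty\lesssim\delta$. For small $\delta$ this has three consequences:

- the outgoing flux is positive, so $F\ge0$ on $\gamma_-$;
- the collision frequency of $F$ satisfies $\nu[F]\gtrsim\omega$;
- the negative part $F_-$ vanishes for $|v|\le v_\delta$, where $v_\delta\to\infty$ as $\delta\to0$.

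Let $Q_+$ be the gain term. Then

$$\varepsilon v\cdot\nabla F+\nu[F]F=Q_+(F,F)\ge-2Q_+(F_+,F_-).$$

Since $F_+\le M+C\delta/w$, the bounds (2.4) and (2.1) give

$$wQ_+(F_+,F_-)\lesssim(1+\delta\omega)\|F_-\|_\infty.$$

Integrating along characteristics, we get $\|F_-\|_\infty\lesssim(v_\delta^{-1}+\delta)\|F_-\|_\infty$. Hence $F_-=0$, and Theorem 1 is proved. ∎

## 7. The theorem in the form given in [1]

It remains to translate the result. The hypothesis of [1] is that $T_w=1+O(|\nabla T_w|_{L^\infty})$ with $|\nabla T_w|_{W^{3,\infty}}$ small. This implies ours. Their conductivity is $\kappa^\sharp=2T^2\kappa$.

In our notation, their expansion is $F=F^\sharp+\varepsilon R^\sharp$, where $R^\sharp$ is $\mu^{1/2}$ times their remainder, and

$$F^\sharp=\mu+\varepsilon(F_1+T_1\mu'+\Psi^\sharp)+\varepsilon^2F_2^\sharp,$$

$$\Psi^\sharp=\bar\chi(v\cdot n/\varepsilon)\,\zeta\,\nabla T(x_0)\cdot\Phi_{T(x_0)}(d/\varepsilon,v;-n).$$

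Here $x_0$ is the nearest boundary point. The smooth function $\bar\chi$ vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. The term $F_2^\sharp$ is $F_2+Y_{T_1}+\frac12T_1^2\mu''$ plus a chosen element of $\ker L$. We allow any choice with $\|F_2^\sharp\|_{W^{1,6}(\Omega;\mathcal G)}\lesssim\delta$.

Two conventions need comment. We give the Milne datum the sign that cancels $-\nabla T\cdot A$ on $\gamma_-$, as the boundary error formula of [1] requires. We also write the velocity term as $\mu\,u\cdot v/T$, as in their definition of $f_1$. The factor $1/T$ is omitted in the display of their theorem.

Decompose

$$R^\sharp=\big(\mathsf p+\mathsf b\cdot v+\mathsf c(|v|^2-5T)\big)\mu+2T^2\,\mathsf d\cdot A+R_0,$$

with $R_0$ microscopic and $q[R_0]=0$. Thus $\kappa^\sharp\mathsf d=q[R^\sharp]$. Write $\mathsf d=\nabla\xi+\mathsf e$, where $\xi\in H_0^1$ and $\operatorname{div}(\kappa^\sharp\mathsf e)=0$. The norm of [1] is

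$$\begin{aligned}\|R^\sharp\|_X={}&\varepsilon^{-1}\big(\|(\mathsf p,\xi,\mathsf e)\|_{L^2}+\|R_0\|_\nu+\|\xi\|_{L^6}\big)\\&+\varepsilon^{-1/2}\big(\|\mathsf b\|_{L^2}+\|\xi\|_{H^2}+\|\nabla\xi\|_{L^2(\partial\Omega)}+|(1-\mathcal P)R^\sharp|_+\big)\\&+\|\mathsf c\|_{L^2}+\|(\mathsf p,\mathsf b,\mathsf c,\mathsf e)\|_{L^6}+\|\xi\|_{W^{2,6}}+\|\mu^{-1/2}R_0\|_{L^6_{x,v}}\\&+|\mathcal PR^\sharp|_\gamma+\|\mu^{-1/4}(1-\mathcal P)R^\sharp\|_{L^4(\gamma_+,|v\cdot n|)}+\varepsilon^{1/2}\sup w^\sharp|R^\sharp|.\end{aligned}$$

The supremum covers the bulk and the boundary. The weight is $w^\sharp\simeq\omega^\vartheta e^{(1+2\varrho)|v|^2/4T_M}$, with fixed $0\le\varrho<\frac12$ and $\vartheta\ge0$, and with $T_M\to1$ as $\delta\to0$. Choose $\beta\in(\frac{1+2\varrho}4,\frac12)$, so that $e^{|v|^2/5}\lesssim w^\sharp\lesssim w$.

**Corollary 9 (main theorem of [1]).** For small $\delta$ and $\varepsilon$, problem (1.1) has a solution $F=F^\sharp+\varepsilon R^\sharp\ge0$ with $\int\mathsf p=0$ and $\|R^\sharp\|_X\lesssim\delta$. It is unique among solutions with $\int\mathsf p=0$ and $\|R^\sharp\|_X\le c$, where $c>0$ is a small constant. It satisfies (1.5).

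*Proof.* The condition $\int\mathsf p=0$ says that $\iint|v|^2F=\iint|v|^2F^\sharp$. This is (1.3) with $a=O(\delta)$. Take the solution from Theorem 1, enlarging $\delta$ by a constant factor. Then

$$R^\sharp=R+\Psi-\Psi^\sharp-\varepsilon F_2^\sharp.$$

*Step 1: compare the layers.* By (3.2) and (3.4), in the collar

$$w|\Psi-\Psi^\sharp|\lesssim\delta E^2\,\frac{\varepsilon}{\varepsilon+|v\cdot n|}.$$

Outside the collar, the difference is exponentially small. Hence (1.4) gives

$$\|R^\sharp-\theta\mu'\|_\nu\lesssim\delta\varepsilon,\qquad\|R^\sharp\|_\infty\lesssim\delta\varepsilon^{-1/2},\qquad|R^\sharp|_\gamma\lesssim\delta\varepsilon^{1/2}.$$

The mode $\theta\mu'$ contributes only to $\mathsf c$. So $\mathsf p,\mathsf b,\mathsf d$ are $O(\delta\varepsilon)$ in $L^2$, and $\|R_0\|_\nu\lesssim\delta\varepsilon$. The $L^2$ bound passes to $\nabla\xi$ and $\mathsf e$, and therefore $\|\xi\|_{L^6}\lesssim\delta\varepsilon$.

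Interpolation between $L^2$ and $L^\infty$ bounds $\mathsf p,\mathsf b,\mathsf c,\mathsf d$ and $\mu^{-1/2}R_0$ in $L^6$ by $C\delta$. It also bounds the boundary $L^4$ term by $C\delta$.

*Step 2: second derivatives of $\xi$.* Put

$$\mathcal H[f]=\int(|v|^2-5T)\,v\cdot\nabla f\,dv=\operatorname{div}q[f]+5\nabla T\cdot m[f].$$

This vanishes for $f=F,\mu,F_1$ and $T_1\mu'$. Thus

$$\operatorname{div}(\kappa^\sharp\nabla\xi)=-5\nabla T\cdot m[R^\sharp]-\varepsilon\mathcal H[F_2^\sharp]-\mathcal H[\Psi^\sharp].$$

In $\mathcal H[\Psi^\sharp]$, the derivative in $d/\varepsilon$ produces $-\varepsilon^{-1}\bar\chi L_{T(x_0)}\Phi_{T(x_0)}$. Since $|v|^2-5T$ is a collision invariant, we may replace $\bar\chi$ there by $\bar\chi-1$. This term is then supported in $|v\cdot n|\le2\varepsilon$, as is the term where $\bar\chi$ is differentiated. The width of that slab cancels the factor $\varepsilon^{-1}$.

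The other derivatives are bounded by (3.2). Altogether,

$$|\mathcal H[\Psi^\sharp]|\lesssim\delta\big(1+|\log(d/\varepsilon)|\big)E.$$

Elliptic regularity gives $\|\xi\|_{H^2}\lesssim\delta\varepsilon^{1/2}$ and $\|\xi\|_{W^{2,6}}\lesssim\delta$. These also control the trace of $\nabla\xi$ and $\|\mathsf e\|_{L^6}$. So $\|R^\sharp\|_X\lesssim\delta$.

*Step 3: uniqueness.* Let $\tilde F$ be another solution in the stated class, and put $V=\tilde F-F$. We first pass from the weight $w^\sharp$ to $w$. For $\ell\ge1$, let

$$w_\ell=e^{|v|^2/5}\min\big(e^{(\beta-1/5)|v|^2},\ell\big),\qquad J_\ell=\sup w_\ell|V|.$$

Then $J_\ell$ is continuous in $\ell$, and $J_1\lesssim(c+\delta)\varepsilon^{1/2}$. The bounds (2.1) and (2.4) hold for the weight $w_\ell$, uniformly in $\ell$. For (2.1), this follows from conservation of energy in a collision.

Integrate

$$\varepsilon v\cdot\nabla V+\nu_1V=K_1V+2Q(F-M,V)+Q(V,V)$$

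along characteristics, using $V=\mathcal PV$ on $\gamma_-$. We get

$$w_\ell|V|\lesssim J_1+(\omega^{-1}+\delta+J_\ell)J_\ell.$$

For bounded $v$ we also have $w_\ell|V|\lesssim J_1$. Hence $J_\ell\lesssim J_1+J_\ell^2$, and continuity gives $J_\ell\lesssim J_1$ for all $\ell$. Thus $\|V\|_\infty\lesssim(c+\delta)\varepsilon^{1/2}$.

The $L^6$ terms of the $X$ norm, together with interpolation for $R_0$, now give $N((\tilde F-\mu)/\varepsilon)\lesssim c+\delta$. By Theorem 1, $\tilde F=F$. ∎
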